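\documentclass[aps,prd,onecolumn,showpacs]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\L{\Lambda}
\def\tp{\tilde p}
\def\tq{\tilde q}
\def\cG{{\cal G}}
\def\cT{{\cal T}}
\def\ii{{\rm i}}
\begin{document}

\title{Hard Non-commutative Loops to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The hard-loop resummation of euclidean non-commutative $g^2\phi^4$ theory is studied to all orders. The resummed expansion is proved to be renormalizable and infrared finite for every non-zero non-commutativity matrix, including the degenerate one which describes a commuting time. Its $n$-th order is shown to change the propagator by a relative amount $O(g^{2\lceil n/2\rceil})$, up to logarithms, for massive and massless fields alike. The massless two-point function is then obtained through next-to-next-to-leading order. At soft momenta the known $O(g^3)$ correction turns out to be incomplete: the leading one is $O(g^3\log g)$ and comes from two loops.
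\end{abstract}
\pacs{11.10.Gh, 11.10.Hi, 11.10.Nx}
\maketitle

A constant $B$ field turns the low-energy theory on a $D$-brane into a field theory on a space with $[x_\mu,x_\nu]=\ii\Theta_{\mu\nu}$ \cite{SW}. In such a theory the planar graphs keep their ultraviolet (UV) divergences \cite{Filk}, while the others trade them for infrared (IR) singularities \cite{MVS,CR}. For the interaction $g^2\phi^4/4!$ the one-loop self-energy contains the pole $g^2/24\pi^2\tp^2$, where $\tp_\mu=\Theta_{\mu\nu}p_\nu$. The massive theory can be renormalized at two loops \cite{ABK}, but repeated insertions of the pole make higher orders IR divergent.

Griguolo and Pietroni \cite{GP1,GP2} proposed to move the pole into the propagator, in the way hard thermal loops are resummed \cite{BP}. They argued for UV renormalizability in the presence of an IR cut-off, and they evaluated the first resummed graph, finding a term $O(g^3)$ for a massless field and $O(g^6\log g^2)$ for a massive one. Gurau, Magnen, Rivasseau and Tanasa \cite{GMRT} later took the coefficient $a$ of the pole as a fixed independent parameter. They established renormalizability to all orders when $\Theta^2$ is proportional to the identity.

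To our knowledge two questions have remained open. The first is whether the higher orders of the resummed expansion are small. The resummation sets $a\sim g^2$, and the amplitudes blow up as $a\to0$ \cite{Bla}, so finiteness at fixed $a$ does not decide the matter. Infinitely many orders might contribute to the same power of $g$, as happens in hot Yang--Mills theory \cite{Linde}. The second concerns a commuting time, the case compatible with unitarity \cite{GM}. Here $\Theta$ has rank two, so $1/\tp^2$ is not locally integrable and is singular at arbitrarily large momenta. The available all-order result for this case \cite{GVT} uses a harmonic potential, which breaks translation invariance, and an extra non-local counterterm.

In this letter we answer both questions. After stating the results we remove the UV cut-off, then count the powers of $g$, and finally compute the two-point function. The scale decomposition and the running vertices are those of multiscale renormalization \cite{GN}, and integration by parts on the Moyal phase is used as in \cite{GMRT}. The splitting of the full propagator into an asymptotic part and a remainder is borrowed from self-consistent thermal field theory \cite{2PI}. The control of the limit $a\to0$ comes from an $L^2$ estimate based on two spanning trees.

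\medskip

Bring $\Theta$ to block form, with skew eigenvalues $\theta_1\ge\theta_2\ge0$, and choose units in which $\theta_1=1$. If $p_\perp$ is the projection of $p$ on the first plane, then $|p_\perp|\le|\tp|\le|p|$. The free propagator is $\kappa D$, where
\begin{equation}
D(p)=\frac1{p^2+m^2+a/\tp^2}\,,\qquad \kappa(p)=e^{-p^2/\L_0^2}\,,
\end{equation}
with $0<a\le1$ and $0\le m\le1$ (any bounded range of masses would do). Writing $\int_p=\int d^4p/(2\pi)^4$, the interaction is
\begin{equation}\label{INT}
\frac{u_0}4\int d^4x\,\phi\star\phi\star\phi\star\phi+\frac12\int_p\phi(-p)\Big[\delta Z\,p^2+\delta m^2-\frac{\lambda}{24\pi^2\tp^2}\Big]\phi(p)\,,
\end{equation}
where $u_0=u+O(\lambda^2)$ and $u=\lambda/6$. We expand in $\lambda$ at fixed $a$, and a subscript $n$ denotes the coefficient of $\lambda^n$. The expansion of ref.~\cite{GP1} is obtained by setting afterwards
\begin{equation}\label{PHYS}
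\lambda=g^2\,,\qquad a=g^2/24\pi^2\,,
\end{equation}
so that the pole has been added and subtracted.

Let $\Sigma$ be the self-energy, $G$ the full propagator and $\Gamma^{(N)}$ the 1PI functions. External momenta are called non-exceptional if $\tilde P\neq0$ for every proper partial sum $P$ of them. We put
\begin{equation}
L=\log\Big(2+\frac1a+\sum_i|p_i|+\sum_P\frac1{|\tilde P|}\Big)\,.
\end{equation}
The notation $X\lesssim X'$ means $X\le CL^kX'$, with $C$ and $k$ depending on the order but not on $a$, $m$, $\theta_2$, $\L_0$ or the momenta. With the renormalization conditions (\ref{RC1}) and (\ref{RC2}) below, our results are the following.

{\it i)} Every $\Gamma^{(N)}_n$ has a finite limit as $\L_0\to\infty$ at non-exceptional momenta. The counterterms $u_0$ and $\delta Z$ do not depend on $a$, $m$ or $\theta_2$. This is also true without the last term of (\ref{INT}), that is for the model of ref.~\cite{GMRT} with an arbitrary $\Theta\ne0$.

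{\it ii)} In this limit, at the point (\ref{PHYS}),
\begin{align}
|g^{2n}G_n|&\lesssim g^{2\lceil n/2\rceil}\,D &&(n\ge1)\,,\label{MG}\\
|g^{2n}\Sigma_n|&\lesssim g^{2n}\big(p^2+1/\tp^2\big)+g^{2\lfloor n/2\rfloor+3} &&(n\ge2)\,,\label{MS}\\
|g^{2n}\Gamma^{(N)}_n|&\lesssim g^{n+2} &&(n\ge2,\ N\ge4)\,.\label{MN}
\end{align}
Thus only finitely many graphs contribute to a given power of $g$.

{\it iii)} For $m=0$, with the coupling defined at the scale $\mu$ and $M^{-2}=\sqrt6\,\pi(\theta_1+\theta_2)$,
\begin{equation}\label{NNLO}
\Gamma^{(2)}(p)=p^2+\frac{g^2}{24\pi^2\tp^2}\Big[1+\frac{g^2}{48\pi^2}\log\frac{4e^{-2\gamma_E}}{\mu^2\tp^2}\Big]-\frac{g^3M^2}{64\pi}\Big[1+\frac g{4\sqrt6}\Big]+\dots
\end{equation}
At each order of the expansion the omitted terms are $\lesssim g^4D^{-1}(p)$.

\medskip

We start with the structure of the graphs. Apart from the two-point vertex in (\ref{INT}), $\Sigma$ and $\Gamma^{(N)}$ are sums over 1PI skeleton ribbon graphs $\cG$, whose lines are full propagators. With labelled external legs there are no symmetry factors. For a set $X$ of vertices, let $\partial X$ count the lines and external legs which leave it. Being a skeleton means that $\partial X\ge4$ for every non-empty $X$, except the set of all vertices when $N=2$.

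Subgraphs will always be connected. Their legs are the half-lines at their vertices which do not belong to their own lines. A subgraph is {\em spanning} if it contains all the vertices. A {\em disc} is a planar graph with all its legs on one face.

We need these properties of the Moyal phase \cite{Filk,MVS}. A shift of the momenta by $h$ along a closed path $c$ multiplies the phase by $e^{\ii h\cdot\tilde K_c}$. Here $K_c$, the momentum crossing $c$, is an integer combination of loop and external momenta, and it is unchanged by the shift. A subgraph of positive genus contains a $c$ for which $K_c$ involves one of its loop momenta. If a subgraph is planar and $c$ borders one of its faces, then $\pm K_c$ is the total momentum entering that face. The phase of a disc is that of a single vertex with the same legs, and we factor it out.

Call $c$ {\em active} if $K_c$ does not vanish identically. A disc has no active path. Conversely, let $\gamma$ be a four-leg subgraph of a skeleton, and suppose that it contains no active path.

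(A) {\em Unless $N=2$ and $\gamma$ is spanning, $\gamma$ is a disc.} Indeed, all four legs leave its vertex set. Join the external legs of $\cG$ at an extra vertex. The complement of $\gamma$ is then connected, because a component without the extra vertex would use up all four legs and disconnect the graph. So the leg momenta of $\gamma$ obey no identity except overall conservation. Since $\gamma$ is planar and no face receives a net momentum, all the legs lie on one face.

(B) {\em If $N=2$ and $\gamma=\cG\setminus\ell$, with momentum $q$ on the line $\ell$, then either $\cG$ is a disc, or $\gamma$ is a disc with legs in the crossed order $(p,q,-p,-q)$.} Indeed, $\gamma$ is planar, and its legs either lie on one face or are divided as $\{p,-p\}$, $\{q,-q\}$.

The active paths supplied by these arguments have a $K_c$ which either involves a loop momentum or is a partial sum $P$. To see this, note that if no loop momentum enters a face of $\gamma$, the parts of $\cG$ attached to that face are attached to no other.

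\medskip

Next we separate the scales. Take a smooth radial dyadic partition $1=\sum_{j\ge0}\chi_j(q)$, with $\chi_0$ supported in $|q|\le2$ and $\chi_j$ in $2^{j-1}\le|q|\le2^{j+1}$. Write
\begin{equation}
\Sigma=\Sigma^0+\Pi\,,\qquad S=\frac1{q^2+\Sigma^0}\,,\qquad G=\sum_{j\ge1}\chi_jS+\sum_{j\ge0}R^j\,,
\end{equation}
where $R^0=\chi_0G$ and $R^j=\chi_j(G-S)$ for $j\ge1$. We call $\chi_jS$ a {\em smooth} line and $R^j$ a {\em rough} line of scale $j$. The function $\Sigma^0$ is defined recursively as the renormalized sum of the two-point skeleton discs with smooth lines only. It does not depend on $a$, $m$ or $\theta_2$.

At finite $\L_0$ each line, and each self-energy inserted in it, carries a factor $\kappa$, which makes all sums and integrals absolutely convergent. We leave these factors understood, since $|\partial^w\kappa|\le C2^{-j|w|}$ on slice $j$ uniformly in $\L_0\ge1$.

Fix the scale and the type of every line, and let $j_0$ and $J$ be the lowest and the highest scale. In estimates at fixed scales, $\lesssim$ also allows powers of the largest scale index present. For discs and for $S$ the terms $1/|\tilde P|$ are absent from $L$. The exponents $b\ge0$ and $\epsilon>0$ depend only on the order and may change from line to line.

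A {\em high} subgraph of level $i$ is a component of the set of lines of scale $\ge i$. Any two high subgraphs are nested or disjoint. Let the running vertex $V_j$ be $u_0$ plus the sum of all four-point skeleton discs whose lines are smooth and of scale $>j$. In any graph, contract the maximal non-spanning high smooth four-leg discs and sum over their contents. The result is a sum over {\em reduced} graphs, which contain no such subgraph. Each vertex now carries $V_j$, with $j$ the highest scale of the lines attached to it.

For this to be an identity, inserting a four-point skeleton $\gamma$ at a vertex of a skeleton with two or more vertices must give a skeleton. Let $X$ be the vertex set of $\gamma$. Only sets $X'$ for which $X\setminus X'$ and $X'\setminus X$ are both non-empty need checking. For these, $\partial X'+\partial X\ge\partial(X\setminus X')+\partial(X'\setminus X)\ge8$, so $\partial X'\ge4$.

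Two families are summed separately. The smooth four-point discs add up to $V_0$. The two-point graphs with a spanning high smooth disc in the crossed order add up to the {\em crossed tadpoles}
\begin{equation}\label{TAD}
\int_q f(q)\,V_j(p,q,-p,-q)\,e^{\ii q\cdot\tp}\,,
\end{equation}
where $f$ is a line of scale $j$. We count these among the reduced graphs. The whole of $V_j$ occurs in (\ref{TAD}): closing legs 2 and 4 of a disc could create a self-energy insertion only if there were disjoint paths from 1 to 3 and from 2 to 4, which planarity forbids.

Our first estimate is ordinary power counting. Suppose that the vertices are $\lesssim1$ and the lines $\lesssim2^{-2j_\ell}$. Choose a spanning tree $\cT$ whose restriction to each high subgraph $\gamma$ is a spanning tree of $\gamma$. Integrating over the momenta of the other lines, the amplitude obeys
\begin{equation}\label{TREE}
|A|\lesssim\prod_\ell2^{-2j_\ell}\prod_{\ell\notin\cT}2^{4j_\ell}=\prod_{i\ge1}\ \prod_{\gamma\ {\rm of\ level}\ i}2^{4-N(\gamma)}\le\nu\,2^{-2(J-i_*)}\,.
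\end{equation}
Here $N(\gamma)$ is the number of legs, $\nu=2^{2j_0}$ for $N=2$, and $\nu=1$ otherwise. To define $i_*$, fix a line of scale $J$. Then $i_*$ is the largest level at which the high subgraph $\gamma_*$ containing this line has at most four legs, and $i_*=0$ if there is none.

\medskip

We can now renormalize the smooth sector. We fix $u_0$, $\delta Z$ and a first part of $\delta m^2$ by
\begin{equation}\label{RC1}
V_0(0)=u+c_\mu u^2\,,\qquad\Sigma^0(0)=\partial_{p^2}\Sigma^0(0)=0\,,
\end{equation}
where the fixed number $c_\mu$ selects the renormalization scale. We claim that, order by order and for every multi-index $w$,
\begin{equation}\label{SM}
|\partial^wV_j|\lesssim2^{-j|w|}\,,\qquad|\Sigma^0|\lesssim p^2\,,\qquad|\partial^w(\chi_jS)|\lesssim2^{-j(2+|w|)}\,.
\end{equation}
The proof is by induction on the order, since the reduced graphs involved contain only vertices and lines of lower order.

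The difference $v_i=V_{i-1}-V_i$ is a sum of reduced smooth discs with $j_0=i$. By (A) they have $i_*=i$. Each momentum derivative gains $2^{-i}$, and (\ref{TREE}) can be summed over the other scales. Hence $|\partial^wv_i|\lesssim2^{-i|w|}$. The first bound in (\ref{SM}) follows from
\[
V_j(p)=V_0(0)-\sum_{i\le j}v_i(0)+\sum_{i>j}\big[v_i(p)-v_i(0)\big]\,,
\]
where the bracket is $\lesssim\min(1,2^{-i}|p|)$.

In $\Sigma^0$ the one-vertex graph is a constant and drops out. In the other graphs the two external legs sit at different vertices. Let $s_i(p)$ be the sum of the reduced graphs in which $i$ is the largest level connecting these two vertices. Momentum conservation gives $s_i=0$ for $|p|>C2^i$. By (A) we have $j_0\le i_*\le i$, and $p$ can be routed through lines of scale $\ge i$. So (\ref{TREE}) gives $|\partial^ws_i|\lesssim2^{i(2-|w|)}$. Each $s_i$ is rotation invariant, and
\[
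\Sigma^0(p)=\sum_i\big[s_i(p)-s_i(0)-p^2\partial_{p^2}s_i(0)\big]\,.
\]
Estimate the three terms separately for $2^i\le|p|$, and use Taylor's formula for $2^i>|p|$. This gives $|\Sigma^0|\lesssim p^2$, and $|\partial^w\Sigma^0|\lesssim|p|^{2-|w|}$ for $|p|\ge1$, which completes the proof of (\ref{SM}).

\medskip

We turn to the rough lines, which contain all the IR singularities and will never be differentiated. Their size is set by one integral. Write $\tq^2=q^2\tau^2$, with $\tau^2=\theta_1^2x+\theta_2^2(1-x)$. The variable $x=q_\perp^2/q^2$ is uniformly distributed in $[0,1]$ on the sphere, so
\begin{equation}\label{T}
T\equiv-\int_q\frac a{q^2(q^2\tq^2+a)}=-\frac{\sqrt a}{32\pi}\int_0^1\frac{dx}\tau=-\frac{\sqrt a}{16\pi(\theta_1+\theta_2)}\,.
\end{equation}
Define $\omega=D\,(\sqrt a+a/\tq^2)\le3/2$. We have $D\le q^2/(q^4+a)$, $D\le\tq^2/a$ and $\omega\le q^{-2}+(1+q^2q_\perp^2)^{-1}$. Together with (\ref{T}), these give on slice $j$
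\begin{equation}\label{EL}
\int\frac\omega{q^2}\lesssim\sqrt a\,,\qquad\int D^2\lesssim1\,,\qquad\int\omega^2\lesssim1\,,\qquad\sup D\lesssim\frac{2^{-2j}}{\sqrt a}\,.
\end{equation}
The same bounds hold with any power of $L(q)$ inserted. In the integrals the logarithms of $|q|$ and $x$ are integrable, and in the supremum one uses $D\le\tq^2/a$ for $|\tq|<a2^{-j}$.

Suppose now that
\begin{equation}\label{Z}
D\,|\Pi_r|\lesssim m^2D+z_r\,\omega\qquad(1\le r\le n)\,,
\end{equation}
for numbers $z_r\ge z_0=1$ with $z_rz_s\le z_{r+s}$. Expand $G$ in powers of $D\Sigma^0$ and $D\Pi$, and use $1-q^2D\le m^2D+\omega$. One finds
\begin{equation}\label{GN}
|G_n|\lesssim D\,(1+z_n\omega)\,,\qquad|G_n-S_n|\lesssim q^{-2}(q^{-2}+z_n\omega)\quad(|q|\ge1)\,.
\end{equation}
Then (\ref{EL}) gives
\begin{equation}\label{R}
\|R^j_n\|_1\lesssim1+z_n\sqrt a\,,\qquad\|R^j_n\|_2\lesssim z_n2^{-2j}\,,\qquad\|R^j_n\|_\infty\lesssim\frac{z_n}{\sqrt a}\,2^{-2j}\,.
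\end{equation}
In particular (\ref{TREE}) holds for graphs with rough lines, up to a factor $a^{-b}$, whenever the $z_r$ are powers of $1/a$.

Our second estimate is designed to use the first two norms in (\ref{R}). By a theorem of Nash-Williams \cite{NW}, the lines of a graph can be divided into two forests if every non-empty vertex set $X$ contains at most $2|X|-2$ lines. For a skeleton with $N\ge4$ this is just the condition $\partial X\ge4$. Extend the forests to spanning trees $\cT_1$ and $\cT_2$. They cover all the lines, and by counting they share $N/2-2$ of them. The momenta of the lines outside either tree are independent integration variables. Calling the lines $f_\ell$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS4}
|A|\lesssim\prod_{\ell\notin\cT_1\cap\cT_2}\|f_\ell\|_2\prod_{\ell\in\cT_1\cap\cT_2}\|f_\ell\|_\infty\qquad(N\ge4)\,.
\end{equation}
A four-leg subgraph has exactly $2|X|-2$ lines, so none of its lines is shared. Cutting any line $\ell$ of a two-point skeleton leaves a four-point skeleton, and therefore
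\begin{equation}\label{CS2}
|A|\lesssim\|f_\ell\|_1\prod_{\ell'\ne\ell}\|f_{\ell'}\|_2\qquad(N=2)\,.
\end{equation}
Smooth lines have $\|f\|_2\lesssim1$.

Our third estimate uses the phase. Let $c$ be an active path made of smooth lines of scale $\ge i$. Integrate by parts with $(1-2^{2i}\Delta_h)^2$, where $h$ is the shift along $c$. By (\ref{SM}) this inserts a factor $(1+2^{2i}\tilde K_c^2)^{-2}$ in the integral leading to (\ref{TREE}). If $K_c$ involves the loop momentum $k_\ell$, the integral over $k_{\ell\perp}$ gives $C2^{-2i}$ in place of $C2^{2j_\ell}$. Hence
\begin{equation}\label{OSC}
|A|\lesssim a^{-b}\,\nu\times\begin{cases}2^{-2i-2j_0}&\text{if $K_c$ involves a loop momentum,}\\(1+2^{2i}\tilde P^2)^{-2}&\text{if $K_c=P$,}\end{cases}
\end{equation}
with $b=0$ when all the lines of the graph are smooth. Only the first non-commutative plane has been used, so the rank of $\Theta$ plays no role.

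\medskip

We are ready to prove {\it i)}. Split $\Pi=\Pi^d+\Pi^{nd}$. The first part comes from the discs with at least one rough line. The second comes from all the graphs which are not discs, and from the last term of (\ref{INT}). The rest of $\delta m^2$, which may depend on all the parameters, is fixed by
\begin{equation}\label{RC2}
\Pi^d(0)=\lambda\sigma\,,\qquad\text{that is}\qquad\Pi^d(p)=\lambda\sigma+\sum\big[A(p)-A(0)\big]\,,
\end{equation}
where $\sigma$ is any number with $|\sigma|\le\sqrt a$. We show by induction on $n$ that
\begin{align}
|\Pi_n(p)|&\lesssim a^{-b}\,(1+1/\tp^2)\,,\label{H1}\\
\|R^j_n(\cdot+h)-R^j_n\|_1&\lesssim a^{-b}(1+|h|)^b\,2^{-\epsilon j}\,.\label{H2}
\end{align}
Note that $\Pi_0=0$, and that (\ref{H1}) implies (\ref{Z}) with $z_r=a^{-br}$. The graphs of order $n$ contain only lines of lower order, for which (\ref{R}) and (\ref{H2}) are thus available.

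The main step is to show that the amplitudes decay with the highest scale. Consider a reduced graph other than a smooth disc with two or four legs. For a two-point disc put $\bar A=A(p)-A(p')$ and $y=1+|p-p'|$. For any other graph put $\bar A=A$ and $y=1+\sum_P1/|\tilde P|$. We claim that
\begin{equation}\label{DEC}
|\bar A|\lesssim(y/a)^b\,2^{-\epsilon J}\,.
\end{equation}
It suffices to prove
\begin{align}
|\bar A|&\lesssim(y/a)^b\,2^{-\epsilon j_0}\qquad(N=2)\,,\label{D1}\\
|\bar A|&\lesssim(y/a)^b\,\nu\,2^{-i_*}\,.\label{D2}
\end{align}
Indeed, (\ref{TREE}) times the square of (\ref{D2}) bounds $|\bar A|^3$ by $(y/a)^b\nu^32^{-2J}$, and a sufficiently high power of (\ref{D1}) removes $\nu^3$.

There are four cases in (\ref{D1}).
\begin{enumerate}
\item There are at least two rough lines. Use (\ref{CS2}) with one of them as $\ell$. By (\ref{R}) another one supplies $2^{-2j_0}$.
\item There is a smooth active path. Use (\ref{OSC}) with $i=j_0$.
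\item The graph is a disc with exactly one rough line $\ell$. Route $p$ through $\cG\setminus\ell$ and differentiate. By (\ref{SM}) this gains $|p-p'|2^{-j_0}$ in (\ref{CS2}).
\item By (B), the only case left has exactly one rough line $\ell$, with $\cG\setminus\ell$ a crossed disc or a crossed vertex. The phase is $e^{\pm\ii k_\ell\cdot\tp}$. A shift by $h=\pi\tp/\tp^2$ along a loop through $\ell$ reverses its sign, so $2A$ is the integral of a difference. When the difference falls on $\ell$ we use (\ref{H2}) in (\ref{CS2}). When it falls on a smooth line or a vertex it gains $|h|2^{-j_0}$.
\end{enumerate}

The bound (\ref{D2}) follows from (\ref{TREE}) if $i_*=0$, and from (\ref{D1}) if $N=2$ and $i_*=j_0$. Otherwise $\gamma_*$ has four legs. If it contains a rough line, the $L^2$ norm of that line supplies $2^{-2i_*}$, either in (\ref{CS4}) or in (\ref{CS2}) with $\ell$ of scale $j_0$. If it is smooth and contains an active path, we use (\ref{OSC}) with $i=i_*$. Suppose finally that it is smooth and has no active path. Since the graph is reduced, (A) and (B) force it to be a spanning subgraph of a two-point disc. Then $p$ can be routed through $\gamma_*$, and differentiation gains $|p-p'|2^{-i_*}$ in (\ref{TREE}). This proves (\ref{DEC}).

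The sum over scales is now simple. Take $p'=0$. For a large enough constant $C'$, the terms with $J>C'L$ add up to less than $a$, and the number of the other terms is bounded by a power of $L$. We obtain a summation rule: {\em a bound $|\bar A|\lesssim B$, with $B\ge a$ independent of the scales, also holds for the sum over scales.}

For a two-point graph with a rough line, (\ref{CS2}) gives $B=a^{-b}$. A smooth two-point graph which is not a disc has an active path, and (\ref{OSC}) with $i=j_0$ gives
\begin{equation}\label{HARD}
|A|\lesssim1+1/\tp^2\,.
\end{equation}
This proves (\ref{H1}), and also $|\Pi^d_n|\lesssim a^{-b}$.

It remains to prove (\ref{H2}). By (\ref{R}) we may assume $j\ge1$ and $|h|\le2^{j-2}$. With $E=m^2+a/\tq^2+\Pi$ we have $G-S=-ES^2+E^2S^2G$. Accordingly write
\[
R^j_n=F+F'\,,\qquad F=-\chi_j\big[(m^2+\Pi^d)S^2\big]_n\,.
\]
A two-point graph with more than one vertex vanishes at $|q|\sim2^j$ unless $J\ge j-C$. Hence (\ref{DEC}) bounds $\Pi^d_r(q+h)-\Pi^d_r(q)$ by $a^{-b}(1+|h|)^b2^{-\epsilon j}$. Together with (\ref{SM}), this shows that $F$ obeys (\ref{H2}).

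We finish by showing $\|F'\|_1\lesssim a^{-b}2^{-\epsilon j}$. By (\ref{GN}), the region $|\tq|\le1$ contributes $\lesssim a^{-b}2^{-2j}$. For $|\tq|\ge1$,
\[
|F'|\lesssim a^{-b}\,2^{-4j}\Big(\frac1{\tq^2}+\sum_{r\le n}|\Pi^{nd}_r(q)|\Big)\,,
\]
so we need the mean of the bracket over this part of the slice. The mean of $1/\tq^2$ is $\lesssim2^{-2j}$. Graphs with more than one vertex are $\lesssim a^{-b}2^{-\epsilon j}$, again by (\ref{DEC}). Crossed tadpoles with a smooth line add up to $\lesssim1/\tq^2$, by (\ref{OSC}).

Let then $t_i(q)$ be a crossed tadpole with the rough line $R^i$. Cut $V_i$ off smoothly in the loop momentum outside the ball of radius $2^{i+1}$. By (\ref{SM}) its Fourier transform is $\lesssim\rho_i(x)=2^{4i}(1+2^i|x|)^{-5}$, so that $|t_i(q)|\lesssim(\rho_i*|\hat R^i|)(\tq)$. Plancherel's theorem in the first plane and the Cauchy--Schwarz inequality in the second give
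\[
\int d^2x_\perp|\hat R^i(x)|^2\le C\,2^{2i}\|R^i\|_2^2\lesssim a^{-b}2^{-2i}\,.
\]
Since $\int\rho_i$ is a constant, the $L^2(d^2q_\perp)$ norm of $t_i$ on the slice is $\lesssim a^{-b}2^{-i}$. The mean of $\sum_i|t_i|$ is therefore $\lesssim a^{-b}2^{-j}$, and the induction is closed.

All these bounds are uniform in $\L_0$. If the lines and vertices of a graph converge as $\L_0\to\infty$, so does its amplitude at fixed scales, by dominated convergence. The sums over scales are dominated by (\ref{DEC}) and by the bounds used for $v_i$ and $s_i$. Statement {\it i)} follows by induction on the order. No cancellation involving the last term of (\ref{INT}) has been used.

\medskip

We now set $\L_0=\infty$ and count the powers of $a$. Here that term matters, because it cancels the one-loop pole:
\begin{equation}\label{P1}
\Sigma_1=\Pi_1=\sigma+\frac16\int_q\Big(D(q)-\frac1{q^2}\Big)e^{\ii q\cdot\tp}\,.
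\end{equation}
Replacing $D$ by $(q^2+m^2)^{-1}$ changes the integral by at most $|T|$, and it then equals $[m|\tp|K_1(m|\tp|)-1]/4\pi^2\tp^2$. We have $|xK_1(x)-1|\le Cx^2\log(2+1/x)$ and $m^2\log(1/m)\lesssim m^2+a$. Hence $|\Pi_1|\lesssim m^2+\sqrt a$.

We claim that (\ref{Z}) holds to all orders with
\begin{equation}\label{ZN}
z_n=a^{-\lfloor n/2\rfloor}\,.
\end{equation}
The case $n=1$ has just been shown. Take a graph of order $n\ge2$ whose rough lines have orders $n_1\ge n_2\ge\dots$, with sum at most $n-1$. Use (\ref{CS2}) with the first of them as $\ell$. By (\ref{R}),
\[
|A|\lesssim(1+z_{n_1}\sqrt a)\,z_{n_2}z_{n_3}\cdots\,.
\]
If $n_1\le1$, all the $z$'s here equal one. If $n_1\ge2$, then $z_{n_1}\sqrt a\ge1$, and the product is at most $2\sqrt a\,z_{n-1}$. Adding (\ref{HARD}) and applying the summation rule, we get
\begin{equation}\label{PN}
|\Pi_n|\lesssim\frac1{\tp^2}+1+\sqrt a\,z_{n-1}\,.
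\end{equation}
Since $D/\tp^2\le\omega/a$ and $D\le\omega/\sqrt a$, this gives $D|\Pi_n|\lesssim(1/a+z_{n-1})\,\omega\lesssim z_n\omega$, which proves the claim.

Equation (\ref{MG}) is now the first bound in (\ref{GN}). Equation (\ref{MS}) follows from (\ref{SM}) and (\ref{PN}), because $p^2+1/\tp^2\ge2$. A 1PI loop graph with $N\ge4$ legs has at least $N/2$ vertices, so its lines have total order at most $n-N/2$. Then (\ref{CS4}) and (\ref{R}) give
\[
|A|\lesssim a^{-(n-N/2)/2}\,a^{-(N/2-2)/2}=a^{1-n/2}\,.
\]
With the summation rule and $|V_0|\lesssim1$ this is (\ref{MN}), and {\it ii)} is proved.

\medskip

According to (\ref{Z}) and (\ref{ZN}), the orders $n\ge3$ change $\Gamma^{(2)}$ by $\lesssim g^4D^{-1}$. To prove {\it iii)} we therefore need only $n=1$ and $n=2$. Put $m=0$ and choose $\sigma=T/3$. This subtracts just the quadratic divergence of the planar tadpole, as in ref.~\cite{GP1}. Let $\delta u$ be the second-order part of $u_0$, and ${\cal B}(P)=\int_k1/[k^2(k+P)^2]$ the cut-off massless bubble. We choose $c_\mu$ so that
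\begin{equation}\label{MU}
\delta u-2u^2{\cal B}(P)\to\frac{u^2}{8\pi^2}\log\frac{P^2}{\mu^2}\,.
\end{equation}
The constants in our estimates may depend on $\mu$.

At first order, $D-1/q^2$ is the integrand of (\ref{T}). On a dyadic shell of radius $\Lambda$ its integral is $O(a/\Lambda^2)$, up to a logarithm. Replacing $\cos(q\cdot\tp)$ by one in (\ref{P1}) thus makes an error $\lesssim a\tp^2$, and
\begin{equation}\label{S1}
g^2\Sigma_1=\frac{g^2T}2=-\frac{g^3M^2}{64\pi}
\end{equation}
up to terms $\lesssim g^4p^2$. For $\theta_1=\theta_2$ this is the result of ref.~\cite{GP1}. There $\tq^2$ was replaced by its angular average, and for a commuting time the exact value is larger by a factor $\sqrt2$.

At second order the planar tadpoles are removed by (\ref{RC2}). The crossed tadpole with the line $G_1=-D^2\Pi_1$ contributes $\lesssim\sqrt a$ to $\Sigma_2$, by (\ref{EL}) and the summation rule. We are left with the crossed tadpole with vertex $\delta u$, and with six sunset graphs of weight $-u^2$ each. Let the three lines carry $k_1+k_2+k_3=p$, and write $k\wedge q=k\cdot\tq$. The six orderings give the phases $e^{\ii\varphi}$ with
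\begin{equation}\label{PH}
\varphi=0\,;\qquad k_1\wedge p\,,\quad p\wedge k_3\,;\qquad k_1\wedge k_2\,,\quad k_2\wedge k_3\,,\quad(p-k_3)\wedge(p-k_1)\,.
\end{equation}

In the sum of these graphs we may set $a=0$. Indeed, replacing $a$ by $a/2$ changes a line by at most $C|T|$ in the $L^1$ norm. By (\ref{CS2}) and the summation rule it changes the sum by $\lesssim u^2\sqrt a$, uniformly in $\L_0$. Repeating the step gives a convergent series, with total $\lesssim u^2\sqrt a$.

The first graph in (\ref{PH}) is then the ordinary massless sunset, which is $\lesssim u^2p^2$ after subtraction. By (\ref{MU}), the next two combine with the $\delta u$ tadpole into
\[
\frac{u^2}{8\pi^2}\int_q\frac{e^{\ii q\cdot\tp}}{q^2}\log\frac{(q-p)^2}{\mu^2}\,.
\]
Since $p\cdot\tp=0$, we may average the logarithm over $p\to-p$. It then differs from $\log(q^2/\mu^2)$ by $O(p^2/q^2)$ for $|q|>2|p|$, and the phase cuts the integral off at $|q|\sim1/|\tp|$. The region $|q|<2|p|$ contributes $O(p^2)$ to the difference. So $p$ can be dropped from the logarithm with an error $\lesssim u^2p^2$. Differentiating
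\[
\int_q\frac{e^{\ii q\cdot x}}{(q^2)^s}=\frac{\Gamma(2-s)}{4^s\pi^2\Gamma(s)}\,(x^2)^{s-2}
\]
at $s=1$, we find the contribution
\begin{equation}\label{S2A}
\frac{u^2}{32\pi^4\tp^2}\log\frac{4e^{-2\gamma_E}}{\mu^2\tp^2}\,.
\end{equation}

The last three graphs have genus one. Introduce Schwinger parameters, as in \cite{ABK}, and let $U=\alpha_1\alpha_2+\alpha_2\alpha_3+\alpha_3\alpha_1$. The Gaussian integrals factorize over the two planes, and each graph gives
\[
-\frac{u^2}{(16\pi^2)^2}\int d^3\alpha\prod_{r=1,2}\frac1{U+\theta_r^2/4}\exp\Big[-p_{(r)}^2\,\frac{\alpha_1\alpha_2\alpha_3+\beta\,\theta_r^2/4}{U+\theta_r^2/4}\Big]\,.
\]
Here $p_{(r)}$ is the projection of $p$ on plane $r$, and $\beta$ equals $\alpha_3$, $\alpha_1$ and $\alpha_1+\alpha_2+\alpha_3$ in the three cases. Let $\alpha$ be the largest parameter and $t\le2\alpha$ the sum of the other two. The total exponent is at most $3\alpha p^2$ in modulus, and $U\ge\alpha t$. Setting $p=0$ therefore changes the integral by at most
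\[
C\int_0^\infty\frac{d\alpha}{\alpha^2}\,\min(1,3\alpha p^2)\log(1+8\alpha^2)\lesssim p^2\,.
\]
By homogeneity $\int d^3\alpha\,f(U)=\pi\int_0^\infty dU\sqrt U f(U)$, the constant being fixed by $\int d^3\alpha\,e^{-U}=\pi^{3/2}/2$. At $p=0$ the integral is thus $2\pi^2/(\theta_1+\theta_2)$, and the three graphs add up to
\begin{equation}\label{S2B}
-\frac{3u^2}{128\pi^2(\theta_1+\theta_2)}=-\frac{g^4M^2}{256\sqrt6\,\pi}\,.
\end{equation}
All the errors made are $\lesssim g^4(p^2+\sqrt a)\lesssim g^4D^{-1}$. The sum of (\ref{S1}), (\ref{S2A}) and (\ref{S2B}) gives (\ref{NNLO}).

\medskip

The resummation matters at soft momenta, $p^2\sim\tp^2\sim g$. There the two-loop term (\ref{S2A}) is $O(g^3\log g)$, so as $g\to0$ it exceeds the one-loop term (\ref{S1}), which was taken in \cite{GP1,GP2} as the whole next-to-leading correction. For instance, when $\theta_1=\theta_2=\theta$ the minimum of (\ref{NNLO}) in the soft region is
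\begin{equation}
\Gamma^{(2)}_{\rm min}=2gM^2\Big[1+\frac{g^2}{96\pi^2}\log\frac{8\sqrt6\,\pi e^{-2\gamma_E}}{g\,\mu^2\theta}-\frac{g^2}{128\pi}-\frac{g^3}{512\sqrt6\,\pi}+O\big(g^4|\log g|^k\big)\Big]\,.
\end{equation}
By {\it ii)}, no higher order can alter the terms displayed, or produce a tachyon in this region at weak coupling.

Equation (\ref{S2A}) also shows that the logarithms in our bounds cannot be dispensed with. Even at fixed $a$, the residue $\tp^2\Sigma_2$ is unbounded as $p\to0$. Once the coupling is defined at a fixed scale, the graphs with two broken faces therefore do more than the finite shift of $a$ described in \cite{GMRT,MRT}, although renormalizability is unaffected. The coefficient of the logarithm matches the one-loop running $dg^2/d\log\mu^2=g^4/48\pi^2$ \cite{GP2}. To this order the residue is given by the coupling at the hard scale $1/|\tp|$.

Our statements hold order by order, and say nothing about the convergence of the series. When $|\tp|$ is exponentially small in $1/g^2$, the logarithms compensate the coupling and would themselves have to be summed. We also leave open the case of gauge theories, where cubic vertices with momentum factors would require a replacement for the two-tree estimate (\ref{CS4}).

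\end{document}
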